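# A short proof of Kline's existence theorems for least gradient functions in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kline proved that, on a domain of positive mean curvature in a metric measure space, the least gradient problem has a minimal solution whenever the boundary datum is a monotone limit of continuous functions from both sides. He also proved that every integrable datum is attained at its points of continuity by some least gradient function. We derive both results from a single minimization, using only the basic properties of BV functions. The proof also removes two of his hypotheses on the boundary.

## 1. Introduction

### Setting

Throughout, $(X,d,\mu)$ is a complete metric measure space supporting a $(1,1)$-Poincaré inequality, and $\mu$ is Borel regular and doubling with constant $C_D$. The codimension one Hausdorff measure is
$$\mathcal H(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}: A\subset\bigcup_iB(x_i,r_i),\ r_i<\delta\Big\}.$$
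We fix a bounded domain $\Omega\subset X$ with
$$\mu(X\setminus\Omega)>0\qquad\text{and}\qquad\mathcal H(\partial\Omega)<\infty .$$
Let $\|Dv\|$ be the total variation in the sense of Miranda [Mi]. We write $V(v)=\|Dv\|(X)$ and $P(A)=V(\chi_A)$, and $v_A$ for the $\mu$-average of $v$ over $A$. The following definitions are those of [LMSS, K].

A function $u\in BV(\Omega)$ has *trace* $Tu(x)=c$ at $x\in\partial\Omega$ if the average of $|u-c|$ over $B(x,r)\cap\Omega$ tends to $0$ with $r$. It has *least gradient* if $\|Du\|(W)\le\|Dv\|(W)$ whenever $W\Subset\Omega$ and $v\in BV(\Omega)$ equals $u$ outside a compact subset of $W$.

A *solution* with datum $f$ is a minimizer of $\|Dv\|(\Omega)$ among all $v\in BV(\Omega)$ with $Tv=f$ $\mathcal H$-a.e. on $\partial\Omega$. A solution $u$ is *minimal* if $u\le v$ a.e. for every solution $v$.

For $F\in BV(X)$, a *weak solution* for $F$ is a minimizer of $V$ on
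$$\mathcal K_F=\{v\in BV(X): v=F\text{ a.e. on }X\setminus\Omega\}.$$
Equivalently, it minimizes $\|Dv\|(\overline\Omega)$, since the variation on $X\setminus\overline\Omega$ is fixed.

For a ball $B$ of finite perimeter, $E_B$ denotes the smallest set, up to null sets, whose characteristic function is a weak solution for $\chi_B$. Thus $P(E_B)<\infty$, the set $E_B$ agrees with $B$ a.e. outside $\Omega$, and every measurable set $A$ that agrees with $B$ a.e. outside $\Omega$ satisfies
$$P(A)\ge P(E_B),\quad\text{with strict inequality if }\mu(E_B\setminus A)>0.\tag{1}$$

We say that $\partial\Omega$ is *positively curved at $x$* if there are arbitrarily small balls $B$ of finite perimeter, centred at $x$, for which $E_B$ contains almost all of some neighbourhood of $x$. The *positive mean curvature* condition of [LMSS, K] requires this of all sufficiently small balls of finite perimeter about each boundary point. By the coarea formula, almost every radius gives a ball of finite perimeter. So their condition implies ours at every point.

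### Previous results

In $\mathbb R^n$, Sternberg, Williams and Ziemer [SWZ] solved the problem for continuous data under a curvature condition. Jerrard, Moradifam and Nachman [JMN] treated anisotropic integrands. Moradifam [Mo] and Górny [Gó] treated almost everywhere continuous data. Spradlin and Tamasan [ST] showed that some bounded data on the unit circle have no solution.

In metric spaces, Lahti, Malý, Shanmugalingam and Speight [LMSS] solved the problem for continuous data. For discontinuous data, the best results I know are Theorems 1.1–1.3 of Kline [K].

**Theorem K (Kline).** *Suppose that $\partial\Omega$ has positive mean curvature, and that $\mathcal H|_{\partial\Omega}$ is doubling and lower codimension one Ahlfors regular.*

1. *Let $f\in L^\infty(\partial\Omega)$. Suppose that $g_k,h_k\in C(\partial\Omega)$ satisfy $g_k\le g_{k+1}\le f\le h_{k+1}\le h_k$ and $g_k,h_k\to f$, $\mathcal H$-a.e. Then $f$ has a minimal solution.*
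2. *If $A\subset\partial\Omega$ is measurable and its boundary relative to $\partial\Omega$ is $\mathcal H$-null, then $\chi_A$ has a minimal solution.*
3. *For every $f\in L^1(\partial\Omega)$ there is a least gradient function $u\in BV(\Omega)$ with $Tu(x)=f(x)$ at every continuity point $x$ of $f$. If $f$ is continuous $\mathcal H$-a.e., then $f$ has a solution.*

Kline's proof, the only one I know of, starts from the level-by-level construction of [LMSS]. He shows that this construction gives minimal solutions, deduces a comparison principle, and takes a monotone limit. The limit is controlled by the extension theorem of [MSS], the stability theorem of [HKLS] and the approximation theorem of [LS]. Part 3 needs a separate argument, with discrete convolutions and further comparison lemmas.

### What is new

We prove the following theorem in the setting fixed above.

**Theorem.** *Let $Z\subset\partial\Omega$ satisfy $\mathcal H(\partial\Omega\setminus Z)=0$, and let $f:Z\to\mathbb R$ be $\mathcal H$-integrable. Let $G$ be the set of points of $Z$ at which $f$ is continuous, as a function on $Z$, and $\partial\Omega$ is positively curved. Then there is a least gradient function $u\in BV(\Omega)$ such that*
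$$\operatorname*{ess\,lim}_{\Omega\ni y\to x}u(y)=f(x),\quad\text{and hence}\quad Tu(x)=f(x),\qquad\text{for every }x\in G.$$
*If $\mathcal H(\partial\Omega\setminus G)=0$, then $u$ is the minimal solution with datum $f$.*

*Deduction of Theorem K.* For parts 2 and 3, take $Z$ to be the set where the datum is finite. Note that $\chi_A$ is continuous off the relative boundary of $A$. For part 1, let $Z$ be the set where $f$ is finite and all the stated inequalities and limits hold. On $Z$, the function $f=\sup_kg_k=\inf_kh_k$ is both lower and upper semicontinuous. Hence $G=Z$. ∎

The main contribution is the proof. We extend $f$ to a function $F\in BV(X)$ that keeps its points of continuity, and take the smallest weak solution for $F$. One comparison with $E_B$ gives the boundary values. There are no approximating Dirichlet problems, and none of the results of [K, LMSS, MSS, HKLS, LS] is assumed. In particular, the case of continuous data is proved along with the rest.

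The statement is also stronger than Theorem K in three ways:

- $\mathcal H|_{\partial\Omega}$ need be neither doubling nor lower Ahlfors regular.
- Solvability needs the curvature condition only $\mathcal H$-a.e.
- Minimal solutions exist for unbounded, almost everywhere continuous $L^1$ data.

The plan of extending the datum, minimizing and applying a barrier is that of [JMN, Mo] for Euclidean Lipschitz domains. Lemmas 1 and 2 use the standard lattice arguments found in [LMSS, §3]. The series in Lemma 4 follows Gagliardo's idea [Ga], also used in [MSS]. Here we apply it to the Pasch–Hausdorff envelopes of $f$, whose monotonicity makes the estimates telescope. Lemma 5 is due to Lahti and Shanmugalingam [LS, Theorem 6.1], and we include a short proof.

## 2. Standard facts

Write $\operatorname{Lip}v(x)=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$. We use only the following facts about BV functions.

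**(F1)** If $U$ is open and $v\in BV(U)$, then $\|Dv\|$ is a Radon measure on $U$. It is local on open sets, subadditive in $v$, and not increased by truncation. The functional $V$ is lower semicontinuous under $L^1$ convergence. See [Mi, §3].

**(F2)** For $v\in L^1_{\rm loc}(X)$ and sets $A,E$ of finite perimeter,
$$V(v)=\int_{\mathbb R}P(\{v>s\})\,ds,\qquad P(A\cap E)+P(A\cup E)\le P(A)+P(E)$$
[Mi, Propositions 4.2 and 4.7]. Together these give $V(\min\{u,v\})+V(\max\{u,v\})\le V(u)+V(v)$.

**(F3)** For each ball $B$, the Poincaré inequality gives $\int_B|v-v_B|\,d\mu\le C_BV(v)$. Bounded sequences in $BV(X)$ have subsequences converging in $L^1_{\rm loc}(X)$ [Mi, Theorem 3.7].

**(F4)** If $v$ is Lipschitz, then $V(v)\le\int\operatorname{Lip}v\,d\mu$. If $\varphi\in BV(\Omega)$ and $\zeta:X\to[0,1]$ is Lipschitz with compact support in $\Omega$, then $\zeta\varphi$, extended by zero, satisfies
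$$V(\zeta\varphi)\le\|D\varphi\|(\Omega)+\int_\Omega|\varphi|\operatorname{Lip}\zeta\,d\mu .$$
Both follow from the definition of the variation. For the second, multiply an approximating sequence for $\varphi$ by $\zeta$ and use the product rule for upper gradients [BB, Theorem 2.15].

## 3. Weak solutions

**Lemma 1.** *Every $F\in BV(X)$ has a weak solution $u$ such that $u\le v$ a.e. for every weak solution $v$ for $F$.*

*Proof.* Take a ball $B\supset\Omega$ with $\mu(B\setminus\Omega)>0$. If $v\in\mathcal K_F$, then $\varphi=v-F$ vanishes outside $\Omega$, so
$$|\varphi_B|\,\mu(B\setminus\Omega)\le\int_B|\varphi-\varphi_B|\,d\mu\le C_BV(\varphi).$$
Hence $\|v-F\|_{L^1(X)}$ is at most a constant times $V(v)+V(F)$. By (F1) and (F3), the sublevel sets of $V$ in $\mathcal K_F$ are compact in $L^1(X)$. The weak solutions therefore form a nonempty compact set.

Choose one, $u$, with $\int u\,d\mu$ least. If $v$ is another, then $\min\{u,v\}$ and $\max\{u,v\}$ lie in $\mathcal K_F$, so both are weak solutions by (F2). The choice of $u$ forces $\min\{u,v\}=u$ a.e. ∎

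**Lemma 2.** *Let $u$ be a weak solution for $F\in BV(X)$, and let $\partial\Omega$ be positively curved at $x$. If $F$ has essential limit $c\in\mathbb R$ at $x$, then so does $u$.*

*Proof.* Fix $t<c$. Choose a ball $B$ as in the definition of positive curvature, so small that $F\ge t$ a.e. on $B$. Put $E=E_B$. We claim that $u\ge t$ a.e. on $E$.

Let $v=\max\{u,t\}$ on $E$ and $v=u$ elsewhere. Then $v\in L^1(X)$, and $v=F$ a.e. outside $\Omega$. Put $U_s=\{u>s\}$. The set $\{v>s\}$ equals $U_s$ for $s\ge t$, and $U_s\cup E$ for $s<t$.

For $s<t$, the set $U_s\cap E$ agrees with $B$ a.e. outside $\Omega$. For almost every such $s$ we have $P(U_s)<\infty$, and then (F2) and (1) give
$$P(U_s\cup E)\le P(U_s)+P(E)-P(U_s\cap E)\le P(U_s).$$
If the claim fails, then $\mu(E\setminus U_s)>0$ for all $s<t$ close to $t$. For these $s$, the last inequality is strict by (1). Integrating in $s$ gives $V(v)<V(u)$, a contradiction.

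Since $E$ contains almost all of a neighbourhood of $x$, and $t<c$ was arbitrary, the essential lower limit of $u$ at $x$ is at least $c$. The same argument for $-u$ and $-F$ finishes the proof. ∎

## 4. Cutoffs and extensions

This section uses neither minimizers nor curvature. For a nonempty compact set $S\subset\partial\Omega$, put $N_\varepsilon=\{y:d(y,S)<\varepsilon\}$. The definition of $\mathcal H$ gives $\mu(S)\le\delta(\mathcal H(S)+1)$ for every $\delta>0$. So $\mu(S)=0$, and $\mu(N_\varepsilon)\to0$ as $\varepsilon\to0$. We set $C=C_D^3$.

**Lemma 3.** *Let $w\ge0$ be measurable on $X$ and bounded on bounded sets, and put $w^*(x)=\limsup_{r\to0}w_{B(x,r)}$. There are Lipschitz functions $\eta_\varepsilon:X\to[0,1]$, equal to $1$ near $S$ and to $0$ outside $N_\varepsilon$, such that*
$$\limsup_{\varepsilon\to0}\int_Xw\operatorname{Lip}\eta_\varepsilon\,d\mu\le C\int_Sw^*\,d\mathcal H .$$

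*Proof.* For each $x\in S$ there are rationals $a>0$ and $\rho\in(0,\varepsilon)$ such that
$$w_{B(x,r)}\le a\le w^*(x)+\varepsilon\qquad\text{for all }0<r<\rho.\tag{2}$$
For fixed $a,\rho$ this is a Borel condition on $x$, since the averages are Borel in $x$ and left-continuous in $r$. So we can partition $S$ into countably many nonempty Borel sets $S_j$, $j\ge1$, such that (2) holds on $S_j$ with constants $a_j,\rho_j$.

Cover $S_j$ by balls $B$ that meet it, have radii below $\rho_j/6$, and satisfy $\sum\mu(B)/\operatorname{rad}B\le\mathcal H(S_j)+2^{-j}\varepsilon$. Recentre each ball at one of its points in $S_j$ and double its radius. The new balls $B_{ji}$ cover $S_j$ and have radii $r_{ji}<\rho_j/3$. By the doubling property,
$$\sum_i\frac{\mu(3B_{ji})}{r_{ji}}\le C\big(\mathcal H(S_j)+2^{-j}\varepsilon\big).$$

Finitely many of the $B_{ji}$ cover $S$. Let $\eta_\varepsilon$ be the maximum of the corresponding functions $(1-d(\cdot,B_{ji})/r_{ji})_+$. It equals $1$ near $S$ and $0$ outside $N_\varepsilon$, and $\operatorname{Lip}\eta_\varepsilon\le\sum_{j,i}\chi_{3B_{ji}}/r_{ji}$. By (2),
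$$\int_Xw\operatorname{Lip}\eta_\varepsilon\,d\mu\le\sum_{j,i}a_j\frac{\mu(3B_{ji})}{r_{ji}}\le C\int_S(w^*+\varepsilon)\,d\mathcal H+C\varepsilon\big(\sup_Sw^*+\varepsilon\big).$$
Let $\varepsilon\to0$. ∎

**Lemma 4.** *For $Z$ and $f$ as in the Theorem, there is $F\in BV(X)$ that has essential limit $f(x)$ at every continuity point $x\in Z$ of $f$.*

*Proof.* We may assume that $Z\neq\emptyset$ and, treating $f_+$ and $f_-$ separately, that $f\ge0$. Put $S=\overline Z$, $f_0=0$, and
$$f_k(y)=\inf_{z\in Z}\{f(z)+k\,d(y,z)\}\qquad(y\in X,\ k\ge1).$$
The function $f_k$ is $k$-Lipschitz, increases with $k$, and satisfies $f_k\le f$ on $Z$. Moreover $f_k(x)\to f(x)$ at each continuity point $x$, because $f_k(x)\ge\min\{kr,\inf_{Z\cap B(x,r)}f\}$ for every $r>0$.

Apply Lemma 3 to $w_k=f_k-f_{k-1}\ge0$, for which $w_k^*=w_k$. By (F4),
$$\|\eta_\varepsilon w_k\|_{L^1(X)}+V(\eta_\varepsilon w_k)\le\int_{N_\varepsilon}(w_k+\operatorname{Lip}w_k)\,d\mu+\int_Xw_k\operatorname{Lip}\eta_\varepsilon\,d\mu .$$
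The first integral tends to $0$ with $\varepsilon$. Taking $\varepsilon<k^{-2}$ small enough, we obtain a cutoff $\psi_k=\eta_\varepsilon$ with
$$\|\psi_kw_k\|_{L^1(X)}+V(\psi_kw_k)\le C\int_Sw_k\,d\mathcal H+2^{-k}.$$
The sum of the right-hand sides telescopes and is at most $C\int_Zf\,d\mathcal H+1$. So by (F1),
$$F=\sum_{k\ge1}\psi_kw_k\in BV(X).$$

Let $x\in Z$ be a continuity point of $f$, and let $n\ge1$. Near $x$ we have $\psi_1=\dots=\psi_n=1$, and so $F\ge f_n$. Hence
$$\liminf_{y\to x}F(y)\ge f_n(x).$$

For the upper bound, let $d(y,x)<n^{-2}$ and put $b_n=\sup_{Z\cap B(x,2n^{-2})}f$. Since $0\le\psi_k\le1$ and $w_k\ge0$,
$$F(y)\le\sup\{f_k(y):\psi_k(y)>0\},$$
where the supremum of the empty set is $0$. If $\psi_k(y)>0$, there is $z\in Z$ with $d(y,z)<\max\{k,n\}^{-2}$. Indeed, for $k\le n$ we take $z=x$, and for $k>n$ we use $d(y,Z)<k^{-2}$. Then $z\in B(x,2n^{-2})$, so
$$f_k(y)\le f(z)+k\,d(y,z)\le b_n+1/n .$$
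Hence $\limsup_{y\to x}F(y)\le b_n+1/n$. As $n\to\infty$, both $f_n(x)$ and $b_n+1/n$ tend to $f(x)$. ∎

**Lemma 5.** *Let $\varphi\in BV(\Omega)$ satisfy $T\varphi=0$ $\mathcal H$-a.e. on $\partial\Omega$, and extend it by zero. Then $\varphi\in BV(X)$ and $\|D\varphi\|(X\setminus\Omega)=0$.*

*Proof.* It suffices to show that $V(\varphi)\le\|D\varphi\|(\Omega)$. By truncation and lower semicontinuity, we may assume that $\varphi$ is bounded. Apply Lemma 3 with $S=\partial\Omega$ and $w=|\varphi|$. The trace condition gives $w^*=0$ $\mathcal H$-a.e. on $S$. So (F4), with $\zeta=(1-\eta_\varepsilon)\chi_\Omega$, yields
$$V\big((1-\eta_\varepsilon)\varphi\big)\le\|D\varphi\|(\Omega)+o(1)\qquad(\varepsilon\to0).$$
Since $(1-\eta_\varepsilon)\varphi\to\varphi$ in $L^1(X)$, lower semicontinuity finishes the proof. ∎

## 5. Proof of the Theorem

Take $F$ from Lemma 4, and let $u$ be the smallest weak solution for $F$, given by Lemma 1. By Lemma 2, $u$ has essential limit $f(x)$ at every $x\in G$. We show that $u|_\Omega$ has the remaining properties.

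Let $v\in BV(\Omega)$ satisfy $T(v-u)=0$ $\mathcal H$-a.e., and extend it by setting $v=u$ outside $\Omega$. Lemma 5, applied to $v-u$, shows that $v\in\mathcal K_F$ and that $\|Dv\|(X\setminus\Omega)\le\|Du\|(X\setminus\Omega)$. Therefore
$$0\le V(v)-V(u)\le\|Dv\|(\Omega)-\|Du\|(\Omega).\tag{3}$$

This applies in particular when $v=u$ outside a compact subset of some $W\Subset\Omega$. In that case the two variation measures agree on $\Omega\setminus W$, so $\|Du\|(W)\le\|Dv\|(W)$. Thus $u$ has least gradient.

Finally, suppose that $\mathcal H(\partial\Omega\setminus G)=0$. Then $Tu=f$ $\mathcal H$-a.e., and (3) applies to every $v\in BV(\Omega)$ with trace $f$. Hence $u$ is a solution. If $v$ is any solution, the right-hand side of (3) vanishes, so the extension of $v$ is a weak solution for $F$. By the choice of $u$, we have $u\le v$ a.e. ∎
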